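\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dom}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Essentially singular limits of Trotter products]{Essentially singular limits of Trotter products\\ and applications to Nelson's Feynman integral}
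\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47D08, 47B25, 81Q10, 81S40}

\begin{document}

\begin{abstract}
We determine the limiting behavior of the real-time Trotter products of $-\Delta-c|x|^{-2}$ on $\R^d$, $d\ge3$, for every real coupling $c$. Up to and including the Hardy constant, they converge strongly to the unitary group of the Friedrichs extension. Above it, they follow in the weak operator topology a family of contraction semigroups whose boundary condition at the origin rotates with the logarithm of the time step. The rotating parameter is nonzero for all couplings outside a closed null set, so that the limit is essentially singular. The main ingredient is a construction of approximate generalized eigenvectors of one Trotter step, based on discrete-time smoothing estimates, Wiener--Hopf theory and a virial inequality.

As an application, we consider the nonunitary evolution that Nelson obtained in 1964 by continuing the Feynman integral analytically in the mass. For almost every supercritical coupling it is not the limit of Feynman's time slicing at real mass, not even weakly. For every supercritical coupling it is the weak limit of the logarithmic means.
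\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords}: Trotter product formula; Inverse-square potential; Dissipative extensions; Limit cycles; Feynman integrals.}

\section{Introduction}

A product formula builds a candidate for the dynamics of a sum of two operators out of the dynamics of the summands. If the sum is essentially self-adjoint, the candidate is the correct one. If it is not, a boundary condition is needed to define the dynamics. The approximating products are nevertheless well defined and unitary, and no boundary condition enters them. Any limit they have is therefore selected by the discretization itself.

The classical test case is the inverse-square potential, for which the products read
\begin{equation}\label{eq:intro}
T_n(t)=\Bigl(e^{it\Delta/n}\,e^{ict/(n|x|^2)}\Bigr)^n\qquad\text{on }L^2(\R^d),\quad d\ge3 .
\end{equation}
The operator $-\Delta-c|x|^{-2}$ is bounded from below exactly when $c\le c_*=(d-2)^2/4$. For $c>c_*$ the particle falls to the center, and none of the self-adjoint extensions is distinguished.

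Our main result (Theorem~\ref{thm:main}) describes \eqref{eq:intro} as $n\to\infty$ for every $c\in\R$. For $c\le c_*$, the products converge strongly and select the Friedrichs extension. For $c>c_*$, each supercritical angular momentum carries two waves $r^{1/2\mp i\kappa}$, running toward and away from the origin. We show that the time step $t/n$ imposes the boundary condition
\[
r^{1/2-i\kappa}+\rho\,(n/t)^{i\kappa}\,r^{1/2+i\kappa},\qquad|\rho|\le1,
\]
where $\rho$ does not depend on $n$ or $t$. We also show that $\rho\ne0$ for almost every $c$, and for all $c$ slightly above the threshold.

Geometrically, the boundary conditions that generate contractions form a closed disk. Its boundary is the limit circle of self-adjoint extensions, and its center is the perfectly absorbing condition. The products wind forever around the circle of radius $|\rho|$, and every point of that circle is approached along some subsequence.

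\subsection{Previous results}
Trotter's theorem \cite{Trotter} gives strong convergence of \eqref{eq:intro} in the essentially self-adjoint range $c\le d(d-4)/4$. For self-adjoint contraction semigroups, Kato \cite{Kato78} removed the assumption of essential self-adjointness. The corresponding question for unitary groups goes back to Nelson \cite{Nelson}, Faris \cite{Faris} and Chernoff \cite{Chernoff}; see \cite[Problem~11.3.9]{JL} and the introduction of \cite{EN}. Convergence is known for modified products, in which spectral cutoffs are inserted \cite{Ichinose} or the exponentials are replaced by resolvents \cite{Lapidus}. For the unmodified product of two nonnegative operators, Exner, Neidhardt and Zagrebnov \cite{EN,ENZ} proved convergence in $L^2$ with respect to time. Together with scaling, this covers repulsive couplings $c<0$, but it does not apply to attractive ones. The recent convergence rates for singular potentials in \cite{BGLS} assume relative boundedness with respect to the Laplacian. We know of no earlier result that decides the convergence of \eqref{eq:intro} up to the Hardy constant, or that finds its limit points beyond it.

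The extensions of the inverse-square Hamiltonian have been studied since Case \cite{Case}; we use their description in \cite{BDG,DR}. It is known that a short-distance cutoff of a supercritical potential leads to log-periodic behavior \cite{Beane,BC}. A time step differs from such a cutoff in two ways. It acts nonlocally, and it conserves energy only modulo $2\pi n/t$, so that low energies are coupled to infinitely many high ones.

Our approach is taken from Fischer, Burgarth and Lonigro \cite{FBL}. They regularize a limit circle Jacobi operator by a small diagonal term, and prove that the regularized operators accumulate at all of its self-adjoint extensions. They call this an \emph{essentially singular limit}. Their key idea is to find the whole accumulation set by controlling generalized eigenvectors uniformly in the small parameter, matching their behavior across different regions. We apply this idea with the time step as the small parameter. The estimates of \cite{FBL} rely on three-term recurrences and have to be replaced. For this we use Kato's smoothing method \cite{Kato66}, and the positive commutator with the hyperbolic tangent of the dilation generator found in Soffer \cite{Soffer}; see also \cite{Kato91}.

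\subsection{Connection with Nelson's Feynman integral}
The kernel of $T_n(t)$ is Feynman's sum over polygonal paths with $n$ segments. To treat singular potentials, Nelson \cite{Nelson} gave the mass a positive imaginary part, let $n\to\infty$, and only then returned to a real mass. For the supercritical inverse-square potential he obtained a nonunitary semigroup, which describes absorption at the origin; see also \cite{JL} and \cite[Section~7]{Jefferies}. Radin \cite{Radin} observed that this semigroup is an average of the unitary evolutions.

Nelson's construction leaves open whether the detour through complex masses is necessary, that is, whether the time-sliced integral converges to his semigroup when the mass is kept real. Theorem~\ref{thm:nelson} shows that for almost every supercritical coupling it does not converge at all, and that a summation method recovers Nelson's semigroup for every coupling.

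\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from a statement on generalized eigenvectors, Theorem~\ref{thm:key}, which is proved in Section~\ref{sec:eigen}. Section~\ref{sec:nelson} treats the application, and Appendix~\ref{app} contains the estimates for the free propagator.

\section{Setting and main results}\label{sec:main}

\subsection{Trotter products for the inverse-square potential}
Throughout, $d\ge3$, $A=-\Delta$ and $V=-c|x|^{-2}$. The scalar product of $L^2(\R^d)$ is antilinear in its first argument. Convergence of operators is understood in the weak or strong operator topology.

\begin{definition}
For $\tau,t>0$ we set $F(\tau)=e^{-i\tau A}e^{-i\tau V}$ and $T_n(t)=F(t/n)^n$.
\end{definition}

The dilations $(U_L\psi)(x)=L^{-d/2}\psi(x/L)$ satisfy
\begin{equation}\label{eq:scaling}
F(L^{-2})=U_L^{-1}F(1)U_L .
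\end{equation}
Fix a real orthonormal basis of spherical harmonics. For a basis element $Y$ of degree $\ell$, the \emph{sector} $\cH_Y$ consists of the functions $r^{-(d-1)/2}f(r)Y(x/r)$, $r=|x|$. We identify such a function with $f\in L^2(0,\infty)$. Each sector reduces $A$ and $V$, and on it
\begin{equation}\label{eq:radial}
A+V=-\frac{d^2}{dr^2}+\frac{\nu^2-1/4}{r^2},\qquad \nu^2=\mu^2-c,\qquad \mu=\mu_\ell=\ell+\frac{d-2}2 .
\end{equation}
We take $\nu\ge0$ if $c\le\mu^2$. Otherwise we take $\nu=-i\kappa$, where $\kappa=\kappa_\ell=(c-\mu_\ell^2)^{1/2}$.

Let $S$ be the closure of \eqref{eq:radial} on $C_c^\infty(0,\infty)$. Let $\K$ be the two-dimensional space of solutions of $(A+V)\varphi=0$ on $(0,\infty)$, with any fixed norm $|\cdot|$. It is spanned by $r^{1/2\pm\nu}$, or by $r^{1/2}$ and $r^{1/2}\log r$ if $\nu=0$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

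We use the following standard facts \cite{BDG,DR}. If $\nu\ge1$, then $S$ is self-adjoint. If $\nu^2<1$, then $S$ has deficiency indices $(1,1)$ and $\dom(S^*)=\dom(S)\dotplus\chi\K$. In that case, for $0\ne\varphi\in\K$, we write $S[\varphi]$ for the restriction of $S^*$ to $\dom(S)+\C\chi\varphi$. For $0\le\nu<1$, the Friedrichs extension of $S$ is $S[r^{1/2+\nu}]$.

\begin{definition}
Let $J_c=\{\ell:\mu_\ell^2<c\}$. In a sector with $\ell\in J_c$, set
\[
h_z=S\bigl[r^{1/2-i\kappa}+z\,r^{1/2+i\kappa}\bigr],\qquad z\in\C,\ |z|\le1 .
\]
For $\mathbf z=(z_\ell)_{\ell\in J_c}$ with $|z_\ell|\le1$, let $H_{\mathbf z}$ be the direct sum of the operators $h_{z_\ell}$ in the sectors with $\ell\in J_c$ and of the Friedrichs extensions in all other sectors. If $c\le c_*$, then $J_c$ is empty, and we write $H_F$ for this sum.
\end{definition}

Thus $H_F$ is the Friedrichs extension of $A+V$ on $C_c^\infty(\R^d\setminus\{0\})$.

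\begin{proposition}[cf.\ Lemma~\ref{lem:accretive}]\label{prop:ext}
The operators $e^{-itH_{\mathbf z}}$, $t\ge0$, form a contraction semigroup. The operator $H_{\mathbf z}$ is self-adjoint if and only if $|z_\ell|=1$ for all $\ell\in J_c$.
\end{proposition}

We can now state the main result.

\begin{theorem}\label{thm:main}
The following statements hold for every $t>0$.
\begin{enumerate}[(i)]
\item If $c\le c_*$, then $T_n(t)\to e^{-itH_F}$ strongly.
\item If $c>c_*$, there are numbers $\rho_\ell=\rho_\ell(c)$, $\ell\in J_c$, independent of $t$ and with $|\rho_\ell|\le1$, such that
\[
T_n(t)-e^{-itH_{\mathbf z(n,t)}}\to0\quad\text{weakly},\qquad z_\ell(n,t)=\rho_\ell\,(n/t)^{i\kappa_\ell}.
\]
The weak limit points of $(T_n(t))_n$ are exactly the operators $e^{-itH_{\mathbf z}}$ with $\mathbf z$ in the closure of $\{(\rho_\ell e^{i\kappa_\ell\theta})_{\ell\in J_c}:\theta\in\R\}$.
\item There is a closed set $\cN\subset\R$ of Lebesgue measure zero, contained in $(c_*,\infty)$, such that $\rho_\ell(c)\ne0$ for all $c\in(c_*,\infty)\setminus\cN$ and all $\ell\in J_c$.
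\end{enumerate}
\end{theorem}

\begin{remark}
Since $\cN$ is closed in $\R$, it misses an interval $(c_*,c_*+\epsilon)$. For $d=3$ and $1/4<c\le9/4$, only $\ell=0$ is supercritical, and the set of parameters in (ii) is the circle $|z_0|=|\rho_0|$. The theorem also holds for the opposite order of the factors and for the symmetric splitting. These products are conjugates of $T_n(t)$ by unitaries that tend strongly to $1$.
\end{remark}

The proof rests on approximate generalized eigenvectors of $F(\tau)$. For $\lambda,L>0$ and $\varphi\in\K$, let
\[
B_\tau(\lambda)=\tau^{-1}\bigl(1-e^{-\lambda\tau}F(\tau)\bigr),\qquad \varphi^{(L)}(r)=L^{-1/2}\varphi(Lr)\in\K .
\]

\begin{definition}\label{def:adm}
Let $\nu^2<1$. A solution $\varphi\in\K$ is \emph{admissible} if there is $\delta>0$ with the following property. For every $\lambda>0$ there are $\Psi_\tau\in\cH_Y$ such that, as $L=\tau^{-1/2}\to\infty$,
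\begin{align}
\bigl\|B_\tau(\lambda)\Psi_\tau-e^{-\tau(\lambda+iA)}(\lambda+iS^*)\chi\varphi^{(L)}\bigr\|&=O(L^{-\delta}),\label{eq:adm1}\\
\langle\eta,\Psi_\tau-\chi\varphi^{(L)}\rangle&=O(L^{-\delta}),\label{eq:adm2}
\end{align}
the latter for each $\eta\in\cH_Y$ whose Fourier transform has compact support.
\end{definition}

The admissible solutions form a subspace of $\K$, which depends on $Y$ only through $\ell$.

\begin{theorem}\label{thm:key}
Fix $\ell$, and let $\mu=\mu_\ell$.
\begin{enumerate}[(i)]
\item If $\mu^2-1<c<\mu^2$, then $r^{1/2+\nu}$ is admissible.
\item If $c\ge\mu^2$, the space of admissible solutions has dimension one.
\item There is a closed null set $\cN_\ell\subset\R$, contained in $(\mu^2,\infty)$, such that $r^{1/2-i\kappa}$ is not admissible for $c\in(\mu^2,\infty)\setminus\cN_\ell$.
\end{enumerate}
\end{theorem}

\subsection{Application to Nelson's Feynman integral}
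For $c>c_*$, Nelson's evolution is the semigroup $e^{-itH_{\mathbf 0}}$. It corresponds to keeping only the wave that runs toward the origin in each supercritical sector.

\begin{theorem}\label{thm:nelson}
Let $t>0$.
\begin{enumerate}[(i)]
\item The sequence $T_n(t)$ converges strongly if and only if $c\le c_*$.
\item For $c>c_*$, it converges weakly if and only if $\rho_\ell(c)=0$ for all $\ell\in J_c$. In particular, it has no weak limit for $c\in(c_*,\infty)\setminus\cN$.
\item For every $c>c_*$,
\[
\frac1{\log N}\sum_{n=1}^N\frac{T_n(t)}n\to e^{-itH_{\mathbf 0}}\qquad\text{weakly as }N\to\infty .
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All operators involved are contractions that preserve the sectors, so it is enough to work in one sector. We first collect properties of the extensions. We then show that admissible solutions determine the weak limits, and finally insert Theorem~\ref{thm:key}. The lemmas of this section do not depend on that theorem.

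\subsection{Preliminaries}
For real $c$ and $\varphi\in\K$, the quantity $\Imag(\bar\varphi\varphi')$ does not depend on $r$.

\begin{lemma}\label{lem:accretive}
Let $\nu^2<1$ and $0\neq\varphi\in\K$. The operator $iS[\varphi]$ is accretive if and only if $\Imag(\bar\varphi\varphi')\le0$, and then it is m-accretive. The operator $S[\varphi]$ is self-adjoint if and only if $\Imag(\bar\varphi\varphi')=0$.
\end{lemma}

\begin{proof}
For $\psi=\psi_0+a\chi\varphi$ with $\psi_0\in\dom(S)$, integration by parts gives $\Imag\langle\psi,S^*\psi\rangle=|a|^2\Imag(\bar\varphi\varphi')$. If $iS[\varphi]$ is accretive and $\lambda>0$, then $\lambda+iS[\varphi]$ is injective. Its range therefore strictly contains that of $\lambda+iS$, which has codimension one. Finally, a symmetric one-dimensional extension of $S$ is self-adjoint.
\end{proof}

For $\varphi=ar^{1/2-i\kappa}+br^{1/2+i\kappa}$ we have
\begin{equation}\label{eq:flux}
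\Imag(\bar\varphi\varphi')=\kappa\,(|b|^2-|a|^2),
\end{equation}
which proves Proposition~\ref{prop:ext}.

\begin{lemma}\label{lem:z}
Let $c>\mu^2$, $t\ge0$ and $|z|\le1$. The map $z\mapsto e^{-ith_z}$ is strongly continuous, and
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}e^{-ith_{ze^{i\theta}}}\,d\theta=e^{-ith_0},\qquad
U_L^{-1}e^{-ith_z}U_L=e^{-itL^{-2}h_{z'}},\quad z'=zL^{2i\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in\dom(S^*)$, let $a(\psi)$ and $b(\psi)$ be the coefficients of $\chi r^{1/2-i\kappa}$ and $\chi r^{1/2+i\kappa}$. Let $g$ span $\ker(\lambda+iS^*)$ and put $R_z=(\lambda+ih_z)^{-1}$. Then
\[
R_zf=R_0f+\frac{z\,a(R_0f)}{b(g)-z\,a(g)}\,g .
\]
The denominator does not vanish for $|z|\le1$, because $g\notin\dom(h_z)$. Hence $R_z$ is holomorphic near the closed disk. Continuity follows from the Trotter--Kato approximation theorem. The first identity follows from the mean value property of $R_z$ and the uniqueness of Laplace transforms. The second follows by rescaling the boundary condition.
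\end{proof}

\subsection{From admissible solutions to weak limits}
The next lemma is a weak version of the graph convergence criterion of Kurtz \cite{Kurtz}.

\begin{lemma}\label{lem:limit}
Let $\tau_j\to0^+$ and $L_j=\tau_j^{-1/2}$. If $\nu\ge1$, let $h=S$. If $\nu^2<1$, suppose that $\varphi_j$ are admissible, $|\varphi_j|=O(\log L_j)$ and $\varphi_j^{(L_j)}\to\varphi_\infty\ne0$, and let $h=S[\varphi_\infty]$. Then $ih$ is m-accretive, and $F(\tau_j)^{\lfloor t/\tau_j\rfloor}\to e^{-ith}$ weakly on $\cH_Y$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and write $B_j=B_{\tau_j}(\lambda)$. Since $F(\tau_j)$ is unitary, $\limsup\|B_j^{-1}\|\le1/\lambda$. For $\psi\in C_c^\infty(0,\infty)$ we have $B_j\psi\to(\lambda+ih)\psi$.

If $\nu^2<1$, we expand $\varphi_j$ in a basis of the admissible space and use \eqref{eq:adm1}. This gives vectors $\Psi_j$ with $B_j\Psi_j\to(\lambda+ih)\chi\varphi_\infty$ in norm. In particular $\Psi_j$ is bounded, so \eqref{eq:adm2} shows that $\Psi_j\to\chi\varphi_\infty$ weakly.

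In both cases, $B_j^{-1}(\lambda+ih)\psi\to\psi$ weakly for all $\psi$ in a core of $h$. It follows that $\lambda\|\psi\|\le\|(\lambda+ih)\psi\|$ for every $\lambda>0$. Thus $ih$ is accretive, and hence m-accretive. Consequently $B_j^{-1}\to(\lambda+ih)^{-1}$ weakly.

Now let $\psi\in C_c^\infty(0,\infty)$, $\eta\in\cH_Y$ and $f_j(t)=\langle\eta,F(\tau_j)^{\lfloor t/\tau_j\rfloor}\psi\rangle$. These functions are uniformly bounded. Since $\|(F(\tau_j)-1)\psi\|\le C\tau_j$, they satisfy $|f_j(t)-f_j(t')|\le C(|t-t'|+\tau_j)$. Moreover,
\[
\int_0^\infty e^{-\lambda t}f_j(t)\,dt=\frac{1-e^{-\lambda\tau_j}}{\lambda\tau_j}\,\langle\eta,B_j^{-1}\psi\rangle\to\langle\eta,(\lambda+ih)^{-1}\psi\rangle .
\]
The Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms give $f_j(t)\to\langle\eta,e^{-ith}\psi\rangle$. The claim follows by density.
\end{proof}

\begin{lemma}\label{lem:dim}
If $c\ge\mu^2$, the space of admissible solutions has dimension at most one.
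\end{lemma}

\begin{proof}
Suppose that all of $\K$ is admissible. Choose $\varphi_\infty$ with $\Imag(\bar\varphi_\infty\varphi_\infty')>0$ and put $\varphi_j=\varphi_\infty^{(1/L_j)}$. Since $\Real\nu=0$, we have $|\varphi_j|=O(\log L_j)$. By Lemma~\ref{lem:limit}, $iS[\varphi_\infty]$ is accretive. This contradicts Lemma~\ref{lem:accretive}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\tau=t/n$ and $L=\tau^{-1/2}$. We apply Lemma~\ref{lem:limit} and Theorem~\ref{thm:key} in each sector.

If $\nu\ge1$, the weak limit is $e^{-itS}$. If $0<\nu<1$, we use the admissible solutions $L^{-\nu}r^{1/2+\nu}$, for which $\varphi_\infty=r^{1/2+\nu}$. If $\nu=0$, let $\varphi=r^{1/2}(\alpha+\beta\log r)\ne0$ be admissible. We use $\varphi/(\alpha+\beta\log L)$ for large $L$, and find $\varphi_\infty=r^{1/2}$. In these three cases the limit is the group of the Friedrichs extension. Weak convergence of unitaries to a unitary is strong, so (i) follows.

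If $c>\mu^2$, let $\varphi=ar^{1/2-i\kappa}+br^{1/2+i\kappa}$ span the admissible space. Then
\[
(L^{i\kappa}\varphi)^{(L)}=a\,r^{1/2-i\kappa}+b\,(n/t)^{i\kappa}\,r^{1/2+i\kappa}.
\]
Lemma~\ref{lem:limit} applies along every subsequence on which $(n/t)^{i\kappa}$ has a limit $\omega$. By Lemma~\ref{lem:accretive} and \eqref{eq:flux}, it gives $|b|\le|a|$. We may therefore define $\rho_\ell=b/a$, and the weak limit along the subsequence is $e^{-ith_{\rho_\ell\omega}}$. Every subsequence has a further subsequence of this kind. Together with the continuity in Lemma~\ref{lem:z}, this proves the first assertion of (ii).

The numbers $\log(n/t)$ tend to infinity with gaps tending to zero. A half-orbit of a linear flow on a torus is dense in the closure of the full orbit. Hence the limit points of $\mathbf z(n,t)$ form the set stated in (ii).

Finally, $\rho_\ell(c)=0$ means that $r^{1/2-i\kappa}$ is admissible. Thus (iii) holds with the locally finite union $\cN=\bigcup_\ell\cN_\ell$.\qed

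\section{Generalized eigenvectors of the Trotter step}\label{sec:eigen}

In this section we prove Theorem~\ref{thm:key}. A sector is fixed, and all function spaces are restricted to it.

\subsection{Heuristics and structure of the proof}
By \eqref{eq:scaling}, we may fix the step $\tau=1$ and look at distances of order $L\to\infty$. We seek a solution of $F(1)\Phi=\Phi$. For $1\ll r\ll L$, its slowly varying part should be close to some $\varphi\in\K$. For $r\lesssim1$, the kick $e^{-iV}$ is not small, and it emits waves with energies $2\pi,4\pi,\dots$ that travel to infinity. Requiring these waves to be outgoing should single out $\varphi$.

Section~\ref{sec:def} turns this picture into an integral equation for a \emph{corrector} of $\varphi$. Section~\ref{sec:match} matches the regions and shows that a solution with a corrector is admissible. Section~\ref{sec:virial} proves uniqueness of correctors for $c\le\mu^2$, and Section~\ref{sec:fred} proves existence. Section~\ref{sec:coupling} treats the dependence on $c$.

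\subsection{Preliminary definitions and results}\label{sec:def}
Let $L^2_b$ be the space with norm $\|f\|_b=\|\langle x\rangle^bf\|$, and write $(f,g)=\int fg$ for the bilinear pairing. Let $\chi_L(r)=\chi(r/L)$. Given $\sigma\in(1/2,1)$, set
\[
\delta=1-\sigma,\qquad X=L^2_{-\sigma},\qquad Z=L^2_{2-\sigma}.
\]
Here we allow $\Imag c\ge0$, with $\Real\nu\ge0$. Define
\[
W=i(e^{-iV}-1),\qquad p(\xi)=\int_0^1e^{is\xi}\,ds,\qquad \Lambda\psi=p(A)A\psi+W\psi ,
\]
the last whenever $A\psi$ and $W\psi$ are in $L^2$. We have $|W|\le\min(2,|c|r^{-2})$, and $W-V=O(r^{-4})$ for $r\ge1$. In particular, $W:X\to Z$ is bounded. On $L^2$, the operator $\Lambda$ extends to $-i(e^{iA}-e^{-iV})$. For $\eps>0$ we put
\begin{equation}\label{eq:Leps}
\Lambda_\eps=\Lambda-i(e^\eps-1)e^{iA},\qquad\text{so that}\qquad 1-e^{-\eps}F(1)=ie^{-\eps-iA}\Lambda_\eps .
\end{equation}

We invert $p(A)A$ separately at low and high energies. Let $P=\chi(A)$, $Q=1-P$ and $m=\chi/p$. The function $m$ is smooth, because $p$ has no zero in $[0,2]$. With $A^{-1}$ denoting the Newton potential, define
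\[
G^\lo=A^{-1}m(A),\qquad G^\hi_\eps=i\sum_{n\ge1}e^{-n(\eps+iA)}Q\quad(\eps\ge0),\qquad G=G^\lo+G_0^\hi .
\]
Summing the geometric series gives $(\Lambda_\eps-W)G^\hi_\eps=Q$ on $L^2$ for $\eps>0$. The following facts are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:free}
\leavevmode
\begin{enumerate}[(i)]
\item The operators $A^{-1},G^\lo,G^\hi_\eps:Z\to X$ are bounded. The operators $G-A^{-1}$ and $A^{-1}\one_{r\le R}$, $R<\infty$, are compact from $Z$ to $X$.
\item For $y\in Z$, the function $v=G^\lo y$ is smooth on $\R^d$, with $Av=m(A)y\in Z$ and $r^{1-\sigma}v'\in L^2$.
\item The operators $r^{-1}G^\lo,r^{-1}G^\hi_\eps:Z\to L^2$ are bounded, and $r^{-1}G^\hi_\eps\to r^{-1}G^\hi_0$ in norm as $\eps\to0$.
\item $\|(G^\hi_\eps-G^\hi_0)y\|_{-2}\le C\eps^{3/2-\sigma}\|y\|_Z$.
\item $(Gy,y')=(y,Gy')$ for $y,y'\in Z$, and $G\,p(A)A\psi=\psi$ for Schwartz functions $\psi$.
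\end{enumerate}
\end{proposition}

For $\varphi\in\K$, we write $\tilde\varphi=(1-\chi)\varphi$.

\begin{lemma}\label{lem:tail}
Let $\Real\nu<1$, $\varphi\in\K$ and $E_L=(\Lambda-A-V)(1-\chi_L)\varphi$. For $L\ge1$,
\begin{equation}\label{eq:EL}
\|E_L\|_b\le C L^{b-3+\Real\nu}(1+\log L),\qquad b=0,2 .
\end{equation}
In particular, $\Lambda\tilde\varphi\in L^2_2$. For real $c$ and $L\ge2$,
\begin{equation}\label{eq:cut}
\Lambda(\chi_L\tilde\varphi)=\Lambda\tilde\varphi+S^*(\chi_L\varphi)-E_L .
\end{equation}
\end{lemma}

\begin{proof}
With $\psi=(1-\chi_L)\varphi$, we have
\[
E_L=i\int_0^1(1-s)e^{isA}A^2\psi\,ds+(W-V)\psi .
\]
The radial functions $A^2\psi$, $A^3\psi$ and $(W-V)\psi$ vanish for $r\le L$ and are bounded by $Cr^{-7/2+\Real\nu}(1+\log r)$. The operators $e^{isA}$, $0\le s\le1$, are uniformly bounded on $L^2$ and on $L^2_2\cap H^2$. This proves \eqref{eq:EL}. The function $(A+V)\psi$ is smooth with compact support, and it equals $-S^*(\chi_L\varphi)$ for real $c$. The remaining claims follow.
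\end{proof}

\begin{definition}
A \emph{corrector} of $\varphi\in\K$ is a function $u\in X$ such that
\begin{equation}\label{eq:corr}
u+G(Wu+\Lambda\tilde\varphi)=0 .
\end{equation}
\end{definition}

By Proposition~\ref{prop:free}(iii), every corrector satisfies $r^{-1}u\in L^2$.

\subsection{Matching the regions}\label{sec:match}

\begin{proposition}\label{prop:match}
Let $c$ be real, $\nu^2<1$ and $\lambda>0$. Let $u$ be a corrector of $\varphi\in\K$, and set
\[
y=Wu+\Lambda\tilde\varphi,\qquad v=-G^\lo y,\qquad\eps=\lambda L^{-2},\qquad\Phi_L=\chi_L(\tilde\varphi+v)-G^\hi_\eps y .
\]
Then, as $L\to\infty$,
\begin{equation}\label{eq:match}
\|\Lambda_\eps\Phi_L-(S^*-i\eps)\chi_L\varphi\|=O(L^{\sigma-2}).
\end{equation}
In particular, $\varphi$ is admissible.
\end{proposition}

\begin{proof}
We write $\simeq$ for equality up to an error of norm $O(L^{\sigma-2})$ in $L^2$, and treat the three terms of $\Phi_L$ in turn.

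First, $\|A(\chi_L\tilde\varphi)\|$ is bounded and $\|\chi_L\tilde\varphi\|=O(L^2)$. Also, $\chi_L\varphi-\chi_L\tilde\varphi=\chi\varphi\in L^2$. Hence $(e^\eps-1)e^{iA}\chi_L\tilde\varphi\simeq\eps\chi_L\varphi$. By Lemma~\ref{lem:tail},
\[
\Lambda_\eps(\chi_L\tilde\varphi)\simeq\Lambda\tilde\varphi+(S^*-i\eps)\chi_L\varphi .
\]

Second, Proposition~\ref{prop:free}(i),(ii) give
\[
A(\chi_Lv)-Av=-(1-\chi_L)Av-2\chi_L'v'-\chi_L''v\simeq0,\qquad W(1-\chi_L)v\simeq0,\qquad\eps\chi_Lv\simeq0 .
\]
Since $\|p(A)\|\le1$ and $p(A)Av=-Py$, we obtain
\[
\Lambda_\eps(\chi_Lv)\simeq-Py+Wv .
\]

Third, Proposition~\ref{prop:free}(iv) and the inequality $2\sigma-3<\sigma-2$ give
\[
\Lambda_\eps G^\hi_\eps y=Qy+WG^\hi_\eps y\simeq Qy+WG^\hi_0y .
\]
By \eqref{eq:corr}, $u=v-G_0^\hi y$. Combining the three formulas, we find
\[
\Lambda_\eps\Phi_L-(S^*-i\eps)\chi_L\varphi\simeq\Lambda\tilde\varphi-y+Wu=0,
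\]
which is \eqref{eq:match}.

Now put $\Psi_\tau=L^{-1}U_L^{-1}\Phi_L$, and note that $L^{-1}U_L^{-1}(\chi_L\varphi)=\chi\varphi^{(L)}$. Equations \eqref{eq:scaling}, \eqref{eq:Leps} and \eqref{eq:match} give \eqref{eq:adm1} with $\delta=1-\sigma$. Furthermore,
\[
\Psi_\tau-\chi\varphi^{(L)}=L^{-1}U_L^{-1}\bigl(\chi_Lv-\chi\varphi-G^\hi_\eps y\bigr).
\]
The first two terms contribute $O(L^{-\delta})$ in norm. If $\hat\eta$ has compact support, then $QU_L\eta=0$ for large $L$, so the third term is orthogonal to $\eta$. This proves \eqref{eq:adm2}.
\end{proof}

\subsection{Uniqueness of correctors: a virial inequality}\label{sec:virial}
Formally, scaling forces a decaying solution of $F(1)u=u$ to satisfy $\langle u,(A+V)u\rangle=0$. The kick may produce infinite kinetic energy, so we argue with a bounded observable.

\begin{proposition}\label{prop:virial}
If $\mu^2-1<c\le\mu^2$, then $1+GW$ is injective on $X$.
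\end{proposition}

\begin{proof}
Let $(1+GW)u=0$. We apply Proposition~\ref{prop:match} with $\varphi=0$ and $\lambda=1$. Since $F(1)$ is unitary, \eqref{eq:Leps} and \eqref{eq:match} give the first two of the relations
\begin{equation}\label{eq:quasi}
\|\Phi_L\|=O(L^\sigma),\qquad\|(e^{iA}-e^{-iV})\Phi_L\|=O(L^{\sigma-2}),\qquad\|r^{-1}(\Phi_L-u)\|\to0 .
\end{equation}
The third follows from Proposition~\ref{prop:free}(iii). After a sufficiently small perturbation, which preserves \eqref{eq:quasi}, we may assume that $\Phi_L\in C_c^\infty(0,\infty)$.

Let $D=-i(x\cdot\nabla+d/2)$. For $0<\theta\le1/4$, define
\[
f_\theta(\xi)=\frac{\tanh\theta\xi}\theta,\qquad k_\theta(\xi)=\frac{f_\theta(\xi+i)-f_\theta(\xi-i)}{2i}=\frac{\sin2\theta}{\theta(\cosh2\theta\xi+\cos2\theta)} .
\]
On the real axis, $0<k_\theta\le\gamma_\theta:=\theta^{-1}\tan\theta$. On the strip $|\Imag\xi|\le2$, the functions $k_\theta$ are holomorphic and uniformly bounded, and $k_\theta\to1$ pointwise as $\theta\to0$.

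Let $B=|x|^{-2}$ or $B=A$. Use the variable $q=\log|x|$ in the first case, and $q=-\log|k|$ in Fourier space in the second. Then $B^{1/2}=e^{-q}$ and $D=-i\partial_q$. The Paley--Wiener theorem gives $B^{1/2}f(D)=f(D-i)B^{1/2}$ on $\dom(B^{1/2})$, whenever $f$ is bounded and holomorphic near the strip $|\Imag\xi|\le1$. For $\psi\in\dom(B)$ and $\psi_s=e^{isB}\psi$, it follows that
\[
\frac d{ds}\langle\psi_s,f_\theta(D)\psi_s\rangle=-2\|k_\theta(D)^{1/2}B^{1/2}\psi_s\|^2 .
\]
We integrate this identity from $\Phi_L$ to $e^{iA}\Phi_L$, and from $\Phi_L$ to $e^{-iV}\Phi_L$, and subtract. With $c_+=\max(c,0)$, the bound $|f_\theta|\le1/\theta$ on $\R$ and \eqref{eq:quasi} give
\[
\int_0^1\|k_\theta(D)^{1/2}A^{1/2}e^{isA}\Phi_L\|^2ds\le c_+\gamma_\theta\|r^{-1}\Phi_L\|^2+C\theta^{-1}L^{2\sigma-2}.
\]
Take $\theta=L^{\sigma-1}$ and let $L\to\infty$ through the integers. Since $k_\theta^2\le\gamma_\theta k_\theta$ and $\gamma_\theta\to1$, Fatou's lemma provides $s\in[0,1]$ with
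\begin{equation}\label{eq:fatou}
\liminf_{L\to\infty}\|k_\theta(D)A^{1/2}e^{isA}\Phi_L\|^2\le c_+\|r^{-1}u\|^2 .
\end{equation}

Let $\eta\in\cH_Y$ with $\hat\eta\in C_c^\infty(\R^d\setminus\{0\})$. Differentiation in Fourier space shows that, within the sector,
\[
\|\,|x|e^{-isA}A^{1/2}\zeta\|\le C(\|\zeta\|+\|D\zeta\|+\|A\zeta\|).
\]
For $\zeta=(k_\theta(D)-1)\eta$ the right side tends to zero, because $Ak_\theta(D)\eta=k_\theta(D-2i)A\eta$. By \eqref{eq:quasi}, therefore,
\[
\langle\eta,k_\theta(D)A^{1/2}e^{isA}\Phi_L\rangle\to\langle e^{-isA}A^{1/2}\eta,u\rangle .
\]
The unitary $e^{-isA}$ maps this class of test functions onto itself. Hence \eqref{eq:fatou} gives $|\langle A^{1/2}\eta,u\rangle|^2\le c_+\|r^{-1}u\|^2\|\eta\|^2$.

Thus $\langle A^{1/2}\eta,u\rangle=\langle\eta,w\rangle$ for some $w\in\cH_Y$ with $\|w\|^2\le c_+\|r^{-1}u\|^2$. The Fourier transform of $u-A^{-1/2}w$ is supported at the origin, so this function is a polynomial. By Hardy's inequality it belongs to $|x|L^2(\R^d)$, and so it vanishes. We conclude that $\|\nabla u\|^2\le c_+\|r^{-1}u\|^2$.

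In terms of $g(q)=e^{-q/2}u(e^q)$, where $u$ is the radial function, this reads
\[
\int_\R\bigl(|g'|^2+\mu^2|g|^2\bigr)\,dq\le c_+\int_\R|g|^2\,dq<\infty .
\]
Since $c_+\le\mu^2$, the function $g$ is constant, and hence zero.
\end{proof}

\subsection{Existence of correctors: Wiener--Hopf theory}\label{sec:fred}
We use Krein's theorem \cite{Krein}, \cite[Chapter~XII]{GGK}. Let $w\in L^1(\R)$, and suppose that the symbol $1+\int w(q)e^{i\xi q}dq$ has no real zero. Then $g\mapsto g+\int_0^\infty w(\cdot-q)g(q)\,dq$ is Fredholm on $L^2(0,\infty)$, and its index is minus the winding number of the symbol.

\begin{lemma}\label{lem:index}
Let $\Imag c\ge0$ and $\Real\nu\ne\delta$. Then $1+GW$ is Fredholm on $X$. Its index is $0$ if $\Real\nu>\delta$, and $-1$ if $\Real\nu<\delta$.
\end{lemma}

\begin{proof}
We have $W-V\one_{r>1}=O(\langle r\rangle^{-4})$. By Proposition~\ref{prop:free}(i), $1+GW$ therefore differs from $1+A^{-1}V\one_{r>1}$ by a compact operator. The latter operator is triangular with respect to the splitting of $(0,\infty)$ at $r=1$, and it is the identity on $L^2(0,1)$.

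On $(1,\infty)$, put $g(q)=r^{1/2-\sigma}u(r)$ with $r=e^q$. By \eqref{eq:newton}, the second diagonal entry becomes the Wiener--Hopf operator with kernel $w(q)=-c(2\mu)^{-1}e^{\delta q-\mu|q|}$. Its symbol is
\[
\frac{(\xi-i\delta)^2+\nu^2}{(\xi-i\delta)^2+\mu^2}.
\]
Since $\delta<1/2\le\mu$, exactly one pole lies in the upper half-plane. Of the zeros $i(\delta\pm\nu)$, one lies there if $\Real\nu>\delta$, and both do if $\Real\nu<\delta$. The winding numbers are thus $0$ and $1$.
\end{proof}

In the rest of this subsection and in the next, $\sigma=3/4$ and $\Real\nu<1/4$. We parametrize $\K$ by the functions
\[
\varphi_{\alpha,\beta}=r^{1/2}\Bigl(\alpha\cosh(\nu\log r)+\beta\,\frac{\sinh(\nu\log r)}\nu\Bigr),
\]
which are entire in $c$. Note that $\varphi_{1,\nu}=r^{1/2+\nu}$. Define
\[
M(c):\C^2\oplus X\to X,\qquad M(c)(\alpha,\beta,u)=(1+GW)u+G\Lambda\tilde\varphi_{\alpha,\beta}.
\]
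By Lemma~\ref{lem:index}, $M(c)$ is Fredholm of index $1$. Its kernel consists of the solutions together with their correctors.

\begin{proposition}\label{prop:exist}
If $c\ge\mu^2$, some nonzero $\varphi\in\K$ has a corrector.
\end{proposition}

\begin{proof}
Let $u\in X_0:=\ker(1+GW)$. We claim that the functional $(Wu,\cdot)$ on $X$ annihilates the range of $M(c)$. By the symmetry of $G$, it annihilates the range of $1+GW$.

For $\psi\in C_c^\infty(0,\infty)$, Proposition~\ref{prop:free}(v) gives
\[
(u,p(A)A\psi)=-(Wu,G\,p(A)A\psi)=-(Wu,\psi),
\]
that is, $(u,\Lambda\psi)=0$. Take $\psi=\chi_L\tilde\varphi$ with $\varphi\in\K$. Since $\Real\nu=0$, we have $\|S^*(\chi_L\varphi)\|_\sigma=O(L^{\sigma-1}\log L)$. By Lemma~\ref{lem:tail}, $\Lambda\psi\to\Lambda\tilde\varphi$ in $L^2_\sigma$. Hence $(Wu,G\Lambda\tilde\varphi)=-(u,\Lambda\tilde\varphi)=0$, which proves the claim.

The map $u\mapsto Wu$ is injective on $X_0$, because $u=-GWu$. The range of $M(c)$ thus has codimension at least $\dim X_0$, and $\dim\ker M(c)\ge1+\dim X_0$. Some element of the kernel therefore has $(\alpha,\beta)\ne(0,0)$.
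\end{proof}

\subsection{Dependence on the coupling}\label{sec:coupling}
Let $M_0(c)(\alpha,u)=M(c)(\alpha,\nu\alpha,u)$. This operator from $\C\oplus X$ to $X$ is Fredholm of index $0$. It is not invertible if $r^{1/2+\nu}$ has a corrector.

\begin{proposition}\label{prop:null}
The set $\cN_\ell$ of real $c>\mu^2$ for which $M_0(c)$ is not invertible is closed in $\R$ and has measure zero.
\end{proposition}

\begin{proof}
\emph{Regularity.} We first show that $M(c)$ is norm continuous for $\Imag c\ge0$, $\Real\nu<1/4$, and holomorphic where $\Imag c>0$. The term $\Lambda\tilde\varphi_{\alpha,\beta}$ is holomorphic with values in $L^2_2$, also across the real axis, by the formula in the proof of Lemma~\ref{lem:tail}. The function $r^2\one_{r>1}W$ is entire with values in $L^\infty$. The multiplication operator $\one_{r\le1}W$ is holomorphic for $\Imag c>0$. For $\Imag c\ge0$ it is uniformly bounded, and its adjoint is strongly continuous. Since $G\one_{r\le1}$ is compact, $G\one_{r\le1}W$ is norm continuous.

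\emph{Couplings near the threshold.} Let $c_0=\mu^2$. By Proposition~\ref{prop:virial}, an element of $\ker M(c_0)$ is determined by its components $(\alpha,\beta)$. By Proposition~\ref{prop:match} and Lemma~\ref{lem:dim}, this kernel has dimension at most one. As the index is $1$, $M(c_0)$ is onto, and its kernel is spanned by a vector $\mathbf x_0=(\alpha_0,\beta_0,u_0)$ with $(\alpha_0,\beta_0)\ne(0,0)$.

Let $R$ be a right inverse of $M(c_0)$. For $c$ near $c_0$, the operator $M(c)$ is onto, and its kernel is spanned by
\[
\mathbf x(c)=(\alpha(c),\beta(c),u(c))=\mathbf x_0-R\,(M(c)R)^{-1}M(c)\mathbf x_0 .
\]
Take $c=c_0+\kappa^2$, and denote by $W_c$ the corresponding function $W$. Then
\[
|W_c-W_{c_0}|\le\min(2,\kappa^2r^{-2})=\kappa r^{-1}\min(2r/\kappa,\kappa/r).
\]
The last minimum is bounded and tends to zero pointwise as $\kappa\to0$. Since $r^{-1}u_0\in L^2$, dominated convergence gives $\|\one_{r\le1}(W_c-W_{c_0})u_0\|=o(\kappa)$. All other contributions to $(M(c)-M(c_0))\mathbf x_0$ are $O(\kappa^2)$. Hence
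\[
\mathbf x(c)=\mathbf x_0+o(\kappa).
\]
If $M_0(c)$ is not invertible, then $\beta(c)=-i\kappa\alpha(c)$. Suppose that this happens along a sequence $\kappa\to0$. Passing to the limit gives $\beta_0=0$. Dividing by $\kappa$ then gives $\alpha_0=0$, a contradiction. Thus $M_0(c)$ is invertible on some interval $(c_0,c_0+\epsilon)$. By continuity, $\cN_\ell$ is closed in $\R$.

\emph{Almost every coupling.} The set
\[
\Omega=\{c:\Imag c>0,\ \Real c>\mu^2,\ \Real\nu<1/4\}
\]
is open and convex. On it $\nu=(\mu^2-c)^{1/2}$ is holomorphic, with boundary value $-i\kappa$ on $(\mu^2,\infty)$. So $M_0$ is a holomorphic Fredholm family on $\Omega$, continuous up to this half-line. By the previous step it is invertible somewhere in $\Omega$. By the analytic Fredholm theorem \cite[Chapter~XI]{GGK}, it is then invertible outside a discrete subset of $\Omega$.

Fix $c_1>\mu^2$. Split off the kernel and a complement of the range of $M_0(c_1)$, and form the Schur complement of $M_0(c)$. Its determinant is continuous on a small closed upper half-disk centered at $c_1$, and holomorphic inside. It vanishes exactly where $M_0(c)$ is not invertible, so it is not identically zero. By the boundary uniqueness theorem of F. and M.~Riesz \cite{Koosis}, the zeros of such a function on the diameter form a null set.
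\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
For (i), choose $\sigma$ so that $\delta<\min(\nu,1/2)$. By Lemma~\ref{lem:index} and Proposition~\ref{prop:virial}, $1+GW$ is invertible. Hence $r^{1/2+\nu}$ has a corrector, and it is admissible by Proposition~\ref{prop:match}.

Statement (ii) follows from Propositions~\ref{prop:exist} and~\ref{prop:match} and Lemma~\ref{lem:dim}.

For (iii), suppose that $r^{1/2-i\kappa}$ is admissible. By (ii), it is a multiple of the solution found in Proposition~\ref{prop:exist}, so it has a corrector. Therefore $c$ belongs to the set $\cN_\ell$ of Proposition~\ref{prop:null}.\qed

\subsection{Discussion of the reflection coefficient}
We have not computed $\rho_\ell(c)$, and two questions about it remain open. First, we do not know whether it ever vanishes. This is the only reason for the null set in Theorems~\ref{thm:main}(iii) and~\ref{thm:nelson}(ii); the other statements have no exceptional couplings. Second, we expect the emitted waves to carry away some probability, which would give $|\rho_\ell|<1$. We have proved only $|\rho_\ell|\le1$.

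\section{Proofs regarding Nelson's Feynman integral}\label{sec:nelson}

\begin{proof}[Proof of Theorem~\ref{thm:nelson}]
We begin with (ii). If all $\rho_\ell$ vanish, then $T_n(t)\to e^{-itH_{\mathbf 0}}$ weakly by Theorem~\ref{thm:main}(ii). Suppose that $\rho=\rho_\ell\ne0$ for some $\ell$. In a sector of degree $\ell$, all operators $e^{-ith_{\rho\omega}}$ with $|\omega|=1$ are weak limit points. If they coincided for the given $t$, the scaling identity in \eqref{eq:mean} would make them coincide for every $t>0$. The generators $h_{\rho\omega}$ would then be equal, although their domains differ. So there is no weak limit. The last assertion of (ii) follows from Theorem~\ref{thm:main}(iii).

For (i), convergence for $c\le c_*$ is Theorem~\ref{thm:main}(i). Suppose that $c>c_*$ and that $T_n(t)$ converges strongly. By (ii), the limit in the sector $\ell=0$ is $e^{-ith_0}$. As a strong limit of unitaries, this operator is an isometry. By \eqref{eq:mean}, it is then an isometry for every $t>0$, so $h_0$ is symmetric. This contradicts \eqref{eq:flux}.

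For (iii), it suffices to treat a supercritical sector, since the sequence itself converges in the other ones. For $\eta,\psi\in\cH_Y$, the function $g(\theta)=\langle\eta,e^{-ith_{\rho e^{i\theta}}}\psi\rangle$ is continuous and periodic. By Theorem~\ref{thm:main}(ii) and uniform continuity,
\[
\sum_{n=1}^N\frac{\langle\eta,T_n(t)\psi\rangle}n=\int_1^Ng\bigl(\kappa\log(x/t)\bigr)\frac{dx}x+o(\log N).
\]
After division by $\log N$, the right side tends to the mean of $g$. By \eqref{eq:mean}, this mean is $\langle\eta,e^{-ith_0}\psi\rangle$.
\end{proof}

\appendix
\section{Weighted estimates for the free propagator}\label{app}

\begin{lemma}\label{lem:block}
Let $a,b>1/2$, $N\ge1$ and $|\gamma_n|\le1$. Then $T=\sum_{N\le n<2N}\gamma_ne^{-inA}Q$ satisfies
\[
\|T\|_{L^2_a\to L^2_{-b}}\le C_{a,b}\,N^{1/2-\min(a,b)} .
\]
\end{lemma}

\begin{proof}
The symbol of $Q$ is supported in $|k|\ge1$. For $|x-x'|\le|n|$, the gradient of the phase $(x-x')\cdot k-n|k|^2$ has length at least $|n||k|$ there. Repeated integration by parts gives, for $j=1,2$ and every $M$,
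\begin{equation}\label{eq:nonstat}
|(e^{-inA}Q^j)(x,x')|\le C_M|n|^{-M}\qquad\text{if }|x-x'|\le|n|,\ n\ne0 .
\end{equation}
Let $\one_R$ be the indicator of $\{|x|\le R\}$, and let $R\ge1$. The norm of $\one_Re^{-inA}Q^2\one_R$ is at most $1$ for all $n$, and at most $Cn^{-2}$ for $|n|\ge2R$. A $TT^*$ argument and Schur's test give $\sum_{n\in\mathbb Z}\|\one_Re^{-inA}Qf\|^2\le CR\|f\|^2$. Summing over dyadic $R$, we obtain
\[
\sum_{n\in\mathbb Z}\|e^{-inA}Qf\|_{-b}^2\le C_b\|f\|^2\qquad(b>1/2).
\]
By the Cauchy--Schwarz inequality and duality, the norms of $T:L^2\to L^2_{-b}$ and $T:L^2_a\to L^2$ are $O(N^{1/2})$. Now write
\[
T=T(1-\one_{N/2})+(1-\one_{N/2})T\one_{N/2}+\one_{N/2}T\one_{N/2}.
\]
As maps from $L^2_a$ to $L^2_{-b}$, the first two terms have norms $O(N^{1/2-a})$ and $O(N^{1/2-b})$. The third decays faster than any power of $N$, by \eqref{eq:nonstat}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
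\emph{Low energies.} In the sector, $A^{-1}$ has the kernel
\begin{equation}\label{eq:newton}
\frac{(rr')^{1/2}}{2\mu}\Bigl(\frac{\min(r,r')}{\max(r,r')}\Bigr)^\mu .
\end{equation}
In the variable $q=\log r$, the operator $r^{-\sigma}A^{-1}r^{\sigma-2}$ is convolution with $(2\mu)^{-1}e^{(1-\sigma)q-\mu|q|}$. It is therefore bounded for $1/2<\sigma\le1$. This shows that $A^{-1}:Z\to X$ and $r^{-1}A^{-1}:Z\to L^2$ are bounded. The $r$-derivative of \eqref{eq:newton} is at most $C/r$ times \eqref{eq:newton}, so $r^{1-\sigma}\partial_rA^{-1}:Z\to L^2$ is bounded as well. The kernel also shows that $A^{-1}\one_{r\le R}:Z\to X$ is Hilbert--Schmidt.

The operator $m(A)$ is convolution with a Schwartz function. It is bounded on every $L^2_b$ and has smooth range. This proves all bounds for $G^\lo$, and (ii). Moreover, $G^\lo-A^{-1}=m_1(A)$, where $m_1(\xi)=(m(\xi)-1)/\xi$ is bounded and vanishes at infinity. Thus $\langle x\rangle^{-\sigma}m_1(A)$ is compact on $L^2$.

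\emph{High energies.} Apply Lemma~\ref{lem:block} to dyadic $N$, with $a=2-\sigma$ and $b=\sigma$. It shows that the series $G^\hi_\eps$ converges in norm from $Z$ to $X$, uniformly in $\eps\ge0$. Each term is bounded on $L^2$ and has a bounded kernel, so it is compact from $Z$ to $X$. This completes (i). Taking $b=2$ instead gives (iv):
\[
\|G^\hi_\eps-G^\hi_0\|_{Z\to L^2_{-2}}\le C\sum_{N\text{ dyadic}}\min(1,\eps N)N^{\sigma-3/2}\le C\eps^{3/2-\sigma}.
\]

For (iii), the region $r\ge1$ is covered by the convergence in $X$. For $r\le1$, we use the representation of $e^{-inA}$ as a Fourier transform between quadratic phases. Together with Hardy's inequality, it gives
\[
\|\,|x|^{-1}e^{-inA}g\|\le Cn^{-1}\|\,|x|g\| .
\]
We apply this to $g=Q(1-\one_{n/2})y$, and we apply \eqref{eq:nonstat} to $\one_{n/2}y$. For $n\ge2$ the result is
\[
\|\one_{r\le1}r^{-1}e^{-inA}Qy\|\le Cn^{\sigma-2}\|y\|_Z .
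\]
For $n=1$ the same bound follows by taking $g=Qy$. These bounds are summable, which proves (iii).

Finally, all kernels involved are symmetric, so $G$ is symmetric. For a Schwartz function $\psi$ we have $G^\lo p(A)A\psi=P\psi$. The $N$th partial sum of $G^\hi_0p(A)A\psi$ telescopes to $Q\psi-e^{-iNA}Q\psi$, which tends to $Q\psi$ in $X$. This proves (v).
\end{proof}

\end{document}
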